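# Collapse Rates and Conscious States in Integrated Information Networks of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many collapse operators does it take for wave-function collapse to follow differences in conscious experience? McQueen, Durham and Müller proved that one is not enough for a two-unit system described by integrated information theory (IIT), and argued by counting components that the number explodes with system size. We determine the worst case exactly. For every $n\ge2$, a reversible network of $n$ bits, conscious according to IIT3.0, requires $2^n-1$ operators under their criterion, and no network of $n$ bits requires more. A stronger obstruction appears when experiences are compared by IIT3.0's own earth mover's distance. For some conscious networks, merely ranking collapse rates correctly when distances differ by a factor $K$ requires $2^{\Omega(n/K)}$ operators, and no number of operators can separate those rates by more than an exponentially small relative margin. Consequently, every system-independent monotone law giving the collapse rate as a function of this distance is bounded.

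## 1. Introduction

Can the rate at which a superposition collapses reflect how different the superposed experiences are? Wigner's suggestion that consciousness causes collapse [1] has been made quantitative using integrated information theory [2, 3]. In the model of Chalmers and McQueen [3], each state of a network has a *Q-shape*, a description of its experience based on IIT3.0 [4]. Superpositions of similar Q-shapes are meant to persist, and those of very different Q-shapes to collapse quickly.

McQueen, Durham and Müller [5] examined this requirement for the feedback dyad, two bits that exchange their values. They proved that, with one collapse operator, the rate cannot be a strictly increasing function of Q-shape distance. They also observed that one operator per Q-shape component reproduces Euclidean distances, which takes up to $(2^n-1)(2^{n+1}+1)$ operators for $n$ bits. That count is an upper bound. To our knowledge, the best lower bound proved for an IIT system is their bound of two operators.

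We prove that the proliferation is real and find its exact size. Sections 2–4 introduce the *staircase*, a reversible network whose Q-shapes can be calculated for all $n$. Section 5 shows that it needs exactly $2^n-1$ operators, the largest possible number. We do not assume that the operators commute.

Section 6 turns to the distance between Q-shapes that IIT3.0 itself uses. There the exponential bound survives approximation, and adding operators no longer removes the difficulty. The appendices verify that both families of networks satisfy IIT's exclusion postulate, so that the theory attributes the experiences to the whole network.

Several tools are borrowed. Constraints on the dephasing rates of multilevel systems were studied by Oi and Schirmer [6]. Our upper bound is a classical embedding argument [7–9], and the dimension needed to embed an ultrametric was found by Lemin [10]. Khot and Naor [11] used quotients of the Hamming cube by codes, with Fourier analysis, to prove non-embeddability of the earth mover's distance. Spectral bounds on dimension come from Forster's method [9, 12, 13], and orderings relaxed by a factor $K$ were studied in [14]. Within IIT, Aaronson [15] used parity checks to obtain large integration. Mayeux [16] recently proved exclusion for a ring of XOR gates in IIT4.0, and states a connectivity criterion for that ring related to our Lemma 1. Our contribution is to realize these geometries as the Q-shapes of conscious networks and to derive the resulting limits on collapse.

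## 2. Parity Networks and the Staircase

A *parity network* consists of binary units. Unit $j$ has a nonempty input set $I_j$ and is updated by
$$x_j'=\sum_{i\in I_j}x_i \pmod 2 .$$
The dyad has $I_1=\{2\}$ and $I_2=\{1\}$. IIT3.0 evaluates only *reachable* states, those with a predecessor, and we do the same.

Two variants arise in the IIT analysis. Freezing the units outside a subsystem adds constants to the update rules. Replacing any input of a unit by noise turns that unit into a fair coin, and we then call it *dead*. The other units are *live*. Lemma 1 below covers both variants.

For $n\ge2$, the *staircase* is the parity network
$$x_j'=x_1+x_2+\dots+x_{n+1-j},\qquad j=1,\dots,n. \tag{1}$$
This map is invertible, so all $2^n$ states are reachable.

## 3. Calculating the Q-Shapes of Parity Networks

We first recall the IIT3.0 definitions [4, 17]. Distributions over states are compared by the earth mover's distance (EMD), with Hamming distance as the transport cost. Let $S$ (a *mechanism*) and $Z$ (a *purview*) be nonempty sets of units, and let $x$ be the current state.

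The *effect repertoire* is the product over $j\in Z$ of the distributions of $x_j'$ given $x_S$, with units outside $S$ noised. The *cause repertoire* is the normalized product over $i\in S$ of the likelihoods of $x_i$ given the previous state of $Z$, with units outside $Z$ noised. A *partition* splits the disjoint union $S\sqcup Z$ into two nonempty parts and replaces a repertoire by the product of the parts' repertoires. The *irreducibility* of a repertoire is the least EMD by which a partition changes it.

On each side, cause and effect, one selects the most irreducible purview. Ties matter in IIT [18], and we follow [4] in choosing the largest purview. Let $\phi(S)$ be the smaller of the two selected irreducibilities. If $\phi(S)>0$, then $S$ is a *concept*. Its repertoires are extended to all units by the unconstrained distribution, which here is uniform. The Q-shape $Q(x)$ is the collection of concepts, with their repertoires and weights $\phi$.

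The distance between two concepts is the EMD between their cause repertoires plus that between their effect repertoires. The *extended earth mover's distance* $\mathcal D_{\rm IIT}$ between Q-shapes is the least cost of transporting the weights of one onto the other. Any difference in total weight is placed on the *null concept*, whose repertoires are unconstrained.

A *cut* noises all connections from one part of the network to the rest. The least $\mathcal D_{\rm IIT}$ by which a cut changes the Q-shape is $\Phi$, taken to be zero for a single unit. A network is a *complex*, and hence conscious according to IIT, if its $\Phi$ is positive and exceeds that of every proper subsystem. As in [5], the units and time step are fixed.

For parity networks these optimizations can be solved. Call a nonempty family of sets *connected* if it cannot be split into two nonempty subfamilies with disjoint unions. The *readers* of $S$ are
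$$R(S)=\{\text{live } j: I_j\subseteq S\}.$$

**Lemma 1.** *A mechanism $S$ is a concept if and only if both of the following hold.*

- *(E) The sets $I_j$, $j\in R(S)$, form a connected family with union $S$.*
- *(C) All units of $S$ are live, and their input sets form a connected family whose indicator vectors are linearly independent over $\mathbb F_2$.*

*Every concept has $\phi=\frac12$. Its cause repertoire is uniform on the states that produce $x_S$. Its effect repertoire fixes the units of $R(S)$ to their next values and is otherwise uniform.*

*Proof.* On the cause side, regard the units of $S$ as equations and those of $Z$ as variables. On the effect side, exchange these roles. Call an equation *active* if its unit is live and all its inputs are among the variables. An inactive equation imposes no constraint, since a parity with a noised input is a fair coin. Each repertoire is therefore uniform on the affine subspace defined by the active equations, which is nonempty by reachability. On the effect side these equations fix distinct bits, so they are independent.

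Join each equation to its input variables in a bipartite graph. A partition deletes exactly those active equations that it separates from one of their inputs. If an equation is inactive or follows from the others, splitting it off changes nothing. If the graph is disconnected, splitting off a component changes nothing. In all other cases every partition deletes an independent equation. The subspace then at least doubles, so at least half the probability must move and the EMD is at least $\frac12$.

Thus the only cause purview that can be irreducible is $\bigcup_{i\in S}I_i$. It is irreducible exactly when (C) holds, with value at least $\frac12$.

An irreducible effect purview is a subset of $R(S)$ whose input sets are connected and cover $S$. Its value is exactly $\frac12$, attained by splitting off one purview unit. If any such subset exists, then $R(S)$ is one, and it is the largest. ∎

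In particular, every concept is a union of input sets, and no concept contains two units with the same input set.

For the staircase, the unions of input sets are the initial segments $[k]=\{1,\dots,k\}$. Each satisfies (E) and (C), because the input sets are independent and all contain unit 1. There are therefore exactly $n$ concepts. Appendix A shows that the staircase is a complex in every state, with $\Phi=3n/4$.

Following [5], we suppress the common weight and write $Q(x)$ as a matrix whose $2n$ rows are the repertoires. The cause row of $[k]$ is uniform on the $2^{n-k}$ states that produce $(x_1,\dots,x_k)$. The effect row fixes $k$ units to the first $k$ partial sums of $x$, which determine $(x_1,\dots,x_k)$ and are determined by it. Hence:

> **(P)** Suppose $x$ and $y$ first differ at position $j$. For $k<j$, the rows of $[k]$ agree in $Q(x)$ and $Q(y)$. For $k\ge j$, corresponding rows are uniform on disjoint sets of size $2^{n-k}$.

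## 4. Physically Implementing the Staircase

Equation (1) is implemented by a unitary circuit. Apply a CNOT from qubit $j$ to qubit $j+1$ for $j=1,\dots,n-1$ in turn, reverse the order of the wires, and feed the outputs back. As in [5], the causal units are the qubits at fixed locations, and one pass is one time step. For $n=2$ this is the dyad with one added CNOT. By (P), any superposition of two basis states is a superposition of distinct Q-shapes.

## 5. The Exact Number of Collapse Operators

As in [5], we isolate collapse by switching off the network's own evolution. A *collapse model* is then a Lindblad equation
$$\dot\rho=\hat G\rho+\rho\hat G^\dagger+\sum_\nu \hat L_\nu\rho\hat L_\nu^\dagger,\qquad \hat G=-i\hat H_0-\tfrac12\sum_\nu\hat L_\nu^\dagger\hat L_\nu,$$
under which each classical state $|x\rangle\langle x|$ is stationary. Let $M$ be the number of collapse operators $\hat L_\nu$, counting a non-Hermitian operator twice.

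Stationarity fixes the form of the rates. Take $\rho=|x\rangle\langle x|$ and any $|\psi\rangle\perp|x\rangle$. From $\langle\psi|\dot\rho|\psi\rangle=0$ we get $\hat L_\nu|x\rangle=\ell_\nu(x)|x\rangle$. From $\langle\psi|\dot\rho|x\rangle=\langle x|\dot\rho|x\rangle=0$, the vector $|x\rangle$ is also an eigenvector of $\hat G$, and its eigenvalue has real part $-\frac12\sum_\nu|\ell_\nu(x)|^2$. The coherence $|x\rangle\langle y|$ therefore decays at the rate
$$\Gamma(x,y)=\tfrac12\sum_\nu|\ell_\nu(x)-\ell_\nu(y)|^2=\tfrac12\|v_x-v_y\|^2, \tag{2}$$
where $v_x\in\mathbb R^M$ lists the eigenvalues, split into real and imaginary parts for non-Hermitian operators. Conversely, any vectors $v_x\in\mathbb R^M$ arise from $M$ commuting Hermitian operators.

Write $\mathcal D(x,y)$ for the distance between $Q(x)$ and $Q(y)$. A model *tracks* $\mathcal D$ if $\Gamma=f(\mathcal D)$ for some strictly increasing $f$ with $f(0)=0$. This is the criterion of [5]. We call $\mathcal D$ *entrywise* if
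$$\mathcal D(Q,\tilde Q)=F\Big(\sum_{p,q}h(Q_{pq},\tilde Q_{pq})\Big).$$
Here $F$ is strictly increasing with $F(0)=0$, and $h\ge0$ is symmetric and vanishes exactly when its arguments agree. This class contains the distances of [5] based on the number of differing entries, as well as the Euclidean distance and all finite $p$-norms.

**Theorem 1.** *For every $n\ge2$ and every entrywise distance, a collapse model that tracks the Q-shapes of the $n$-unit staircase has $M\ge2^n-1$. Conversely, for any network of $n$ bits and any distance between its conscious states, $2^n-1$ commuting Hermitian operators suffice.*

*Proof.* If $x$ and $y$ first differ at position $j$, then (P) gives
$$\mathcal D(x,y)=F\Big(\sum_{k=j}^n2^{n-k+2}\,h(2^{k-n},0)\Big).$$
This is positive, depends only on $j$, and strictly decreases with $j$. A tracking model thus has $\Gamma(x,y)=\gamma_j$, where $\gamma_1>\dots>\gamma_n>\gamma_{n+1}:=0$. Equivalently, for all $x$ and $y$,
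$$\Gamma(x,y)=\gamma_1-\sum_{k=1}^n(\gamma_k-\gamma_{k+1})\,\mathbf 1[x_{[k]}=y_{[k]}].$$
Take real numbers $\xi_x$ with $\sum_x\xi_x=0$. By (2),
$$\begin{aligned}\Big\|\sum_x\xi_xv_x\Big\|^2&=-\sum_{x,y}\xi_x\xi_y\Gamma(x,y)\\&=\sum_{k=1}^n(\gamma_k-\gamma_{k+1})\sum_{s\in\{0,1\}^k}\Big(\sum_{x:\,x_{[k]}=s}\xi_x\Big)^2\ \ge\ \gamma_n\sum_x\xi_x^2 .\end{aligned}$$
The $2^n$ vectors $v_x$ are therefore affinely independent, so $M\ge2^n-1$.

The converse is the classical argument [8, 9]. Suppose there are $N$ distinct conscious states, with distance matrix $\mathcal D$. Put $f(0)=0$ and $f(s)=1+\delta s$ for $s>0$. When $\sum_i\xi_i=0$,
$$-\sum_{i,j}\xi_i\xi_jf(\mathcal D_{ij})=\|\xi\|^2-\delta\,\xi^{\mathsf T}\mathcal D\xi,$$
and this form is nonnegative for small $\delta>0$. Schoenberg's theorem [7] says that a symmetric $N\times N$ matrix with zero diagonal and this property consists of the squared distances between $N$ points of $\mathbb R^{N-1}$. Rescaling these points gives the vectors in (2). ∎

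The converse uses nothing about IIT, so it also limits the counts in [5] whenever the wiring is fixed. Three ternary units need at most 26 operators, against the 385 components counted there. Five binary units need at most 31, even if their IIT4.0 description [19] has more than 13,000 relations.

The dyad itself needs exactly two. Its Q-shapes satisfy $Q(0,0)+Q(1,1)=Q(0,1)+Q(1,0)$, so they form a square rather than the tetrahedron described in [5], and the two bit values serve as collapse operators. The added CNOT of Section 4 raises the number to three.

## 6. Extending the Result to Approximate Tracking and to Any Number of Operators

Theorem 1 uses the requirement that equal distances give exactly equal rates. For the Euclidean distance, giving up exactness helps greatly. By the Johnson–Lindenstrauss lemma [20], $O(n/\delta^2)$ operators reproduce all squared distances within a factor $1\pm\delta$. We now show that no such escape exists for $\mathcal D_{\rm IIT}$.

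**Theorem 2.** *For arbitrarily large $n$ there are a parity network of $n$ units, which is a complex in every reachable state, and a number $\Delta>0$ with the following property. Let $K\ge1$, and suppose*
$$\varepsilon:=6\cdot2^{-n/(30000K)}<1 .$$
*Call a pair of states* similar *if $0<\mathcal D_{\rm IIT}\le\Delta/K$, and* dissimilar *if $\mathcal D_{\rm IIT}>\Delta$. Both kinds of pair occur, and:*

*(a) If a collapse model makes every dissimilar pair collapse faster than every similar pair, then $M\ge1/\varepsilon-2$.*

*(b) In every collapse model, whatever the number of operators,*
$$\max_{\rm similar}\Gamma\ \ge\ (1-\varepsilon)\min_{\rm dissimilar}\Gamma .$$

*(c) Suppose a quantum channel fixes the classical states and multiplies the coherence of every dissimilar pair by a factor of modulus at most $\eta$. Then it multiplies the coherence of some similar pair by a factor of modulus at most $\sqrt{\eta^2+\varepsilon}$.*

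The idea is to make Q-shape distance mimic distance in a graph on which a short random walk is already nearly uniform. Quadratic expressions such as (2) then have almost the same average over nearby pairs as over all pairs.

**The code network.** Let $H$ be a binary $k\times m$ matrix with independent rows, where $k\ge1$ and $m\ge2$. For $u\in\mathbb F_2^k$ define
$$\|u\|_H=\min\{|e|:He=u\},$$
where $|e|$ is Hamming weight. The network $\mathcal N(H)$ has layers $A$, $B$ and $C$, of sizes $m$, $m$ and $k$. Its state $(a,b,c)$ is updated by
$$a_i'=\sigma,\qquad b_i'=\sigma+a_i,\qquad c'=Hb,\qquad\text{where }\sigma=\sum_ib_i+\sum_lc_l \pmod 2. \tag{3}$$

Its input sets are the supports of the rows of $H$, which lie in $B$, together with
$$S_0=B\cup C,\qquad S_i=S_0\cup\{A_i\}\quad(i=1,\dots,m).$$
A concept thus either lies in $B$ or contains $S_0$. It contains at most one unit of $A$, since these share an input set.

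Each $S_j$ satisfies (E) because it is an input set. It also satisfies (C). The forms $\sigma+a_1,\dots,\sigma+a_m$, $\sigma$ and $(Hb)_1,\dots,(Hb)_k$ are independent, and every input set meets that of $B_1$. So the concepts are $S_0,\dots,S_m$ and certain subsets of $B$.

**Distances in the code network.** Let $E\subseteq\mathbb F_2^k$ be the subspace of even-weight vectors, and identify $c\in E$ with the state $(0,0,c)$. This state is reachable: take $a=0$, solve $Hb=c$, and set the bits of $C$ so that $\sigma=0$. We claim that for $c,u\in E$,
$$\tfrac12(m+1)\|u\|_H\ \le\ \mathcal D_{\rm IIT}(c,c+u)\ \le\ (m+1)\|u\|_H. \tag{4}$$

Let $u\ne0$. The two states agree on $B$ and have the same successor. Their Q-shapes therefore differ only in the cause repertoires of $S_0,\dots,S_m$.

For the upper bound, translate each of these repertoires by a minimum-weight vector $e$ on $B$ with $He=u$, flipping one bit of $C$ if needed to preserve $\sigma$. This carries the repertoire for $c$ to that for $c+u$, at cost at most $\|u\|_H+1\le2\|u\|_H$. There are $m+1$ such concepts, each of weight $\frac12$.

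For the lower bound, assign to each concept the mean of $\|Hb+c\|_H$ under its cause repertoire. This assignment is 1-Lipschitz in the distance between concepts. It equals $0$ on each $S_j$ in the first Q-shape and $\|u\|_H$ on each $S_j$ in the second. Its weighted sums over the two Q-shapes thus differ by $\frac12(m+1)\|u\|_H$, and no transport can cost less. This proves (4).

Appendix B shows that for every integer $k_0\ge1$ there is an $H$ for which $\mathcal N(H)$ is a complex and
$$17k_0\le m\le18k_0,\qquad m\le36k,\qquad |\chi^{\mathsf T}H|\ge m/4\ \text{ for all nonzero }\chi\in\mathbb F_2^k. \tag{5}$$

**Proof of Theorem 2.** Take such an $H$, so that $n=2m+k\le3m$. Set
$$\Delta=\frac{m(m+1)}{2000},\qquad \tau=\Big\lfloor\frac{m}{2000K}\Big\rfloor,\qquad N=|E|=2^{k-1}.$$
The assumption $\varepsilon<1$ gives $m/(2000K)\ge1$, so $\tau\ge n/(12000K)$. By (4), the pair $(c,c+u)$ is similar if $0<\|u\|_H\le\tau$, and dissimilar if $\|u\|_H>m/1000$.

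*Almost all pairs are dissimilar.* The binary entropy of $1/1000$ is less than $1/72$. The standard bound on the volume of a Hamming ball shows that at most $2^{m/72}\le2^{k/2}$ vectors $u$ have $\|u\|_H\le m/1000$. Each state in $E$ is therefore dissimilar to all but at most a fraction $\beta:=2^{1-k/2}$ of $E$.

*Similar pairs mix rapidly.* Add $\tau$ independent vectors, each equal to zero with probability $\frac12$ and otherwise to a uniformly chosen column of $H$. By (5), the law $\pi$ of the sum has Fourier coefficients
$$\hat\pi(\chi)=\mathbb E\,(-1)^{\chi\cdot u}=\big(1-|\chi^{\mathsf T}H|/m\big)^\tau\in[0,(3/4)^\tau]\qquad(\chi\ne0).$$
Let $\mu$ be $\pi$ conditioned on $E$. The nontrivial characters of $E$ come from $\chi\notin\{0,\mathbf 1\}$, where $\mathbf 1$ is the all-ones vector. For these,
$$0\le\hat\mu(\chi)=\frac{\hat\pi(\chi)+\hat\pi(\chi+\mathbf 1)}{1+\hat\pi(\mathbf 1)}\le\lambda:=2(3/4)^\tau .$$
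Define $P_{xy}=\mu(x+y)$ for $x,y\in E$, and let $J$ be the all-ones matrix. The characters diagonalize $P$, so in operator norm
$$\|P-J/N\|\le\lambda. \tag{6}$$
Every nonzero off-diagonal entry of $P$ belongs to a similar pair. Since $k/2\ge\tau$ and $3/4<2^{-2/5}$, we also have
$$\lambda+2\beta\le6(3/4)^\tau\le\varepsilon .$$
In particular $\lambda<1$ and $\beta<1$, so both kinds of pair occur in $E$.

*Part (a).* We use the following theorem of Forster et al. [12]. If all entries of a real $N\times N$ matrix $\Psi$ have modulus at least 1, then every real matrix with the same signs has rank at least $N/\|\Psi\|$.

Choose $\theta$ above all similar rates, below all dissimilar rates, and different from every value of $\Gamma$. By (2), the matrix $\theta-\Gamma(x,y)$ on $E\times E$ has rank at most $M+2$. Let $\Sigma$ be its matrix of signs, and put $\Psi=NP+\Sigma$.

Wherever $P$ is nonzero, $\Sigma=+1$. So $\Psi$ has the same signs as $\Sigma$, and its entries have modulus at least 1. The symmetric matrix $J+\Sigma$ has entries 0 or 2 and vanishes on dissimilar pairs. Its row sums, and hence its norm, are at most $2\beta N$. Thus
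$$\|\Psi\|\le\|NP-J\|+\|J+\Sigma\|\le(\lambda+2\beta)N\le\varepsilon N,$$
which gives $M+2\ge1/\varepsilon$.

*Part (b).* For any positive semidefinite matrix $Y$, (6) implies
$$\operatorname{tr}(PY)\le\operatorname{tr}(JY)/N+\lambda\operatorname{tr}Y. \tag{7}$$
Translate the vectors $v_x$, $x\in E$, to have mean zero, and let $Y$ be their Gram matrix. Then $\operatorname{tr}(JY)=0$, and (2) and (7) give
$$\frac1N\sum_{x,y}P_{xy}\Gamma(x,y)=\frac{\operatorname{tr}Y-\operatorname{tr}(PY)}N\ge(1-\lambda)\frac{\operatorname{tr}Y}N=\frac{1-\lambda}{N^2}\sum_{x,y}\Gamma(x,y).$$
The left side is at most the largest similar rate. The right side is at least $(1-\lambda)(1-\beta)\ge1-\varepsilon$ times the smallest dissimilar rate.

*Part (c).* If a channel fixes $|x\rangle\langle x|$, then $|x\rangle$ is an eigenvector of every Kraus operator. The channel therefore multiplies $|x\rangle\langle y|$ by a number $g_{xy}$, where $g$ is a Gram matrix of unit vectors. By the Schur product theorem, $Y_{xy}=|g_{xy}|^2$ is positive semidefinite, and its trace is $N$. Now (7) gives
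$$\frac1N\sum_{x,y}P_{xy}|g_{xy}|^2\le\eta^2+\beta+\lambda\le\eta^2+\varepsilon .$$
The left side is an average over similar pairs and diagonal entries. The diagonal entries take the maximal value 1, so some similar pair is at or below the average. ∎

**Consequence for a fundamental law.** A collapse theory should use the same function $f$ for every system. Theorem 2 forces that function to saturate.

**Corollary.** *There is an absolute constant $D_0$ with the following property. Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing, and suppose every parity network that is a complex admits a collapse model with $\Gamma=f(\mathcal D_{\rm IIT})$. Then $\sup f\le2f(D_0)$.*

*Proof.* Take $K=5$ and $k_0=2^j$, and write $\Delta_j$ and $\varepsilon_j$ for the resulting parameters. By (5), $\Delta_j\to\infty$ and $\Delta_{j+1}/\Delta_j\le(36/17)^2<5$. For large $j$, part (b) gives
$$f(\Delta_j)\ge f(\Delta_{j+1}/5)\ge(1-\varepsilon_{j+1})f(\Delta_{j+1}).$$
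Choose $j_0$ with $\sum_{j>j_0}\varepsilon_j\le\frac12$, so that $\prod_{j>j_0}(1-\varepsilon_j)\ge\frac12$. Iterating proves the claim with $D_0=\Delta_{j_0}$. ∎

In particular, no number of operators can make collapse rates universally proportional to $\mathcal D_{\rm IIT}$, to its square, or to any other unbounded increasing function of it.

## 7. Conclusions

McQueen, Durham and Müller posed a dilemma between simple dynamics and faithful tracking of experience. Theorem 1 gives its exact form: under their criterion, the worst-case number of operators for $n$ bits is $2^n-1$. Theorem 2 shows that, for IIT3.0's own distance, accepting complex dynamics is not enough. Exponentially many operators can put the rates in the right order. But for some conscious networks, no completely positive dynamics fixing the classical states can suppress all dissimilar superpositions while preserving all similar ones.

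These results have limits. The lower bounds concern IIT3.0 with its largest-purview convention, and they individuate Q-shapes by their coordinates, as in [3, 5]. We prove no lower bound for IIT4.0, or for Q-shapes taken only up to relabeling. The networks of Theorem 2 are irreversible and come from an existence argument, and our unoptimized constants make that theorem informative only for large $n$. The staircase, by contrast, is explicit and unitary, and its bound holds from two qubits onward.

## Appendix A. Calculation of $\Phi$ for Parity Networks and the Staircase

If a network is not strongly connected, some cut severs nothing and $\Phi=0$. We therefore consider strongly connected networks with at least two units.

For a concept $S$, let $r(S)$ be the mean Hamming distance from a uniformly random state to the support of its cause repertoire. This equals the EMD between that repertoire and the uniform distribution. No transport can cost less, and translating each coset onto the support by a shortest vector attains it. Correcting only $|S|$ pivot coordinates shows that $r(S)\le|S|/2$.

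The effect repertoire is at distance $|R(S)|/2$ from uniform. The weight of $S$ times its distance from the null concept is thus
$$w(S)=\frac{r(S)}2+\frac{|R(S)|}4\le\frac{|S|+|R(S)|}4. \tag{8}$$

Now kill a set $U$ of units. By Lemma 1 no new concept appears. A surviving concept keeps its cause repertoire and loses its readers in $U$. Let $\operatorname{loss}(U)$ be the resulting decrease in $\sum_Sw(S)$. A destroyed concept contributes $w(S)$, and a surviving one contributes $\frac14$ for each lost reader.

**Lemma 2.** *For a strongly connected parity network, $\Phi=\min_t\operatorname{loss}(t)$, where $t$ ranges over single units.*

*Proof.* Moving each surviving concept to its new position, and each destroyed concept to the null concept, costs $\operatorname{loss}(U)$. This is optimal because distance from the null concept is 1-Lipschitz. The loss can only grow with $U$. Every cut kills at least one unit, and the cut from all other units into $t$ kills only $t$. ∎

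So $\Phi$ depends neither on the reachable state nor on constants in the update rules. For the dyad, each of the two concepts has $w=\frac12$, and killing either unit destroys both. This gives the known IIT3.0 value $\Phi=1$.

**The whole staircase.** The network is strongly connected through unit 1. The cause repertoire of $[k]$ fixes the last $k-1$ bits and the parity of the rest, so $r([k])=k/2$. There are $k$ readers, so $w([k])=k/2$.

Killing unit $n$ destroys $[n]$ and $[1]$, and removes one reader from each of the other $n-2$ concepts. Hence
$$\operatorname{loss}(n)=\frac n2+\frac12+\frac{n-2}4=\frac{3n}4 .$$
Killing any other unit destroys $[n]$ and $[n-1]$, at cost at least $n-\frac12\ge3n/4$. Thus $\Phi=3n/4$.

**Its subsystems.** Let $T$ be a strongly connected subsystem of $p$ units, with $2\le p<n$. Its input sets, and hence its concepts, are initial segments of $T$, and every concept is itself an input set. The last unit $t$ of $T$ has the smallest input set, of size $q$ say. Kill $t$.

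- The segment $T$ contributes at most $p/2$, by (8). If $q=p$, there is no other concept.
- A concept of size strictly between $q$ and $p$ omits $t$ and is the input set of another unit. It survives and contributes $\frac14$.
- If $q<p$, a concept of size $q$ either survives or has $t$ as its only reader. It contributes at most $(q+1)/4$.

The total is at most $p/2+(p-q-1)/4+(q+1)/4=3p/4<3n/4$. The staircase is therefore a complex.

## Appendix B. Construction of Code Networks That Are Complexes

**The whole network.** The network $\mathcal N(H)$ is strongly connected. Let $r_H$ be the mean of $\|u\|_H$ over $\mathbb F_2^k$. Using $k$ independent columns shows that $0<r_H\le k/2$.

For $i\ge1$, the cause repertoire of $S_i$ fixes $a$, $Hb$ and $\sigma$. In a uniformly random state these are independent and uniform. Correcting the first two costs $m/2+r_H$ on average. With probability $\frac12$ the parity $\sigma$ is then wrong, and exactly one more flip is needed. So $r(S_i)=m/2+r_H+\frac12$. The readers of $S_i$ are the $m+k+1$ units of $A\cup C\cup\{B_i\}$.

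Killing $A_i$ destroys $S_i$, removes one reader from each of the other $m$ concepts $S_j$, and affects nothing else. The loss is $w(S_i)+m/4$. Killing a unit of $B$ or $C$ destroys every $S_j$ and costs at least as much. By Lemma 2,
$$\Phi(\mathcal N(H))=\frac{3m+k+2+2r_H}{4}. \tag{9}$$

**Its subsystems.** Call a submatrix *admissible* if it has at least one row, at least two columns, and independent rows. Assume $m\ge4$, and let $T$ be a strongly connected subsystem with at least two units. We show that either $\Phi(T)<\Phi(\mathcal N(H))$, or $T$ is $\mathcal N(H')$, up to constants, for an admissible submatrix $H'$.

Suppose first that $T$ has no unit of $A$. It must contain some $t\in B$. All its $B$-units have input set $T$, so a concept contains at most one of them. Each concept is therefore a single $B$-unit or $T$ itself. In the latter case the $C$-units also share an input set, which forces $|T|=2$. Killing $t$ affects only $\{t\}$ and $T$, so (8) gives $\Phi(T)\le(k+1)/4+1$. This is less than (9).

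Suppose next that $A_i\in T$. Since $A_j$ feeds only $B_j$, strong connectivity requires $B_j\in T$ whenever $A_j\in T$. Killing $A_i$ can affect only the mechanisms $T_0=T\cap S_0$ and $T_j=T_0\cup\{A_j\}$ with $A_j\in T$.

If some $B_j\in T$ has $A_j\notin T$, then $B_j$ has the same input set as the $A$-units. Of these mechanisms only $T_0$ can then be a concept, and it survives because $B_j$ reads it. So $\Phi(T)\le\frac14$.

Otherwise $T$ consists of $m'$ pairs $(A_j,B_j)$ and $k'$ units of $C$, which select a submatrix $H'$. There are four cases.

1. The rows of $H'$ are dependent. Then none of these mechanisms is a concept, and $\Phi(T)=0$.
2. The rows are independent and $m'=1$. Then $|T|\le3$ and at most two concepts are affected, so (8) gives $\Phi(T)\le3$.
3. We have $m'\ge2$ and $k'=0$. Then $T_i$ contributes at most $(m'+1)/2$ and the other $m'$ mechanisms contribute at most $\frac14$ each. So $\Phi(T)\le(3m'+2)/4$.
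4. The submatrix $H'$ is admissible, and $T$ is $\mathcal N(H')$ up to constants.

All these numerical bounds are less than (9), which proves the assertion.

**Choosing the matrix.** Take a uniformly random binary $k_0\times m_0$ matrix, with $m_0=18k_0$. By Hoeffding's inequality, a given nontrivial combination of its rows has weight at most $6k_0$ with probability at most $e^{-k_0}$. Since $2^{k_0}e^{-k_0}<1$, there is a matrix $H_0$ in which every such combination has weight above $6k_0$. In particular its rows are independent.

Among the admissible submatrices of $H_0$ that maximize (9), choose one with the fewest units, and call it $H$. Comparing $H$ with $H_0$ and using $2r_H\le k$ gives
$$3m+2k\ge3m_0+k_0 .$$
Since $m\le m_0$ and $k\le k_0$, it follows that $k\ge k_0/2$ and $m\ge m_0-k_0/3$. Every nontrivial combination of rows of $H$ then has weight above $6k_0-k_0/3>m/4$. This establishes (5).

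Finally, by the choice of $H$, every proper admissible submatrix gives a strictly smaller value in (9). Together with the analysis of subsystems, this shows that $\mathcal N(H)$ is a complex in every reachable state.
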